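\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\newcommand{\avg}[1]{\langle #1\rangle}
\newcommand{\R}{\mathbb R}

\title{Negative Point Mass Singularities in Spacetime:\\ Failure of the Mass Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We begin with the mass inequality for a negative point mass singularity, which bounds the ADM mass of a time symmetric slice from below by the mass of the singularity. We then set up a quasi-spherical method for the vacuum constraint equations and use it to show that this inequality has no spacetime analogue. Any negative mass Schwarzschild singularity can be joined through vacuum, without apparent horizons, to a static Schwarzschild end of any real mass. A singular point of zero mass and zero capacity can likewise produce any ADM mass, so the spacetime positive mass theorem fails in the presence of one such point. Finally we show that the inequality already fails for arbitrarily small smooth perturbations of the negative Schwarzschild solution.
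\end{abstract}

\section{Introduction}

In General Relativity an isolated system at one instant is described by a Riemannian 3-manifold $(M,g)$, together with its second fundamental form $k$ in spacetime. Questions about mass are usually studied first in the time symmetric case $k=0$, where the energy condition says that the scalar curvature is nonnegative. The answers found there tend to persist for general $k$. This happened for the positive mass theorem \cite{SY1,SY2,Witten}. The Penrose inequality was proved for $k=0$ in \cite{HI,BrayPenrose}, and a proof for general $k$ has recently been announced \cite{OpenAI}.

There is a third inequality in this family, modeled on the Schwarzschild solution of negative mass. Bray introduced \emph{negative point mass singularities}, now also called zero area singularities, and assigned them a mass. Robbins \cite{thesis,Robbins} proved that if $(M,g)$ has nonnegative scalar curvature and one such singularity $p$, then
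\begin{equation}\label{riem}
m_{\rm ADM}\ge m(p).
\end{equation}
Bray and Jauregui \cite{BJ} developed the theory further. In particular, a singularity of mass zero does not allow the ADM mass to be negative. Robbins ends his thesis by asking for a Lorentzian version of the theory, and notes that it would need a new definition of the mass of a singularity.

We show that no local definition can give an inequality like \eqref{riem}. Our three main results concern smooth \emph{vacuum} initial data on $\R^3\setminus\{0\}$ with no apparent horizons.
\begin{itemize}
\item For every $m_0<0$ and every $m\in\R$, there are data equal to the static Schwarzschild slice of mass $m_0$ near the singularity and to the static Schwarzschild slice of mass $m$ near infinity (Theorem~\ref{main}).
\item For every $m\in\R$, there are data of ADM mass $m$ whose only singularity has zero mass and zero capacity. If $m\le0$, they can be taken to be exactly Schwarzschild outside an arbitrarily small sphere (Theorem~\ref{zero}).
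\item The mass of the static Schwarzschild slice of mass $m<0$ can be lowered by arbitrarily small perturbations. These leave the data exactly Schwarzschild outside a thin shell about the area radius $\frac32|m|$ (Theorem~\ref{small}).
\end{itemize}
One can make the ADM \emph{energy} of a negative mass more negative simply by boosting the slice. That plays no part here, since $k=0$ near infinity in all our examples.

The mechanism is as follows. Near the singularity, the mass aspect $\mu<0$ of a foliation by round spheres can be rearranged almost freely, provided that the mean of $|\mu|^{2/3}$ is preserved. On a nearly null slice the rearranged mass aspect is carried outward unchanged. As the slice is bent back it diffuses to its ordinary mean. By H\"older's inequality the mass has then become more negative, and the factor can be as large as we like.

Several ingredients come from earlier work. The parabolic form of the Hamiltonian constraint, with a shift vector, is due to Bartnik \cite{Bartnik}; see \cite{Sharples,Racz} for versions with $k\ne0$. The rearrangement uses Moser's method \cite{Moser}, carried out slowly as in the collars of Mantoulidis and Schoen \cite{MS}. The same H\"older inequality compares the Bondi mass with the mass parameter of a Robinson--Trautman spacetime \cite{Tod,Chrusciel}, and it lies behind an example of Neves \cite{Neves}. The idea of gluing to an exact Schwarzschild end is Corvino's \cite{Corvino}, although a direct argument suffices here. The special radii of Section~\ref{nearly} are the poles of the Zerilli potential, which appear in the linear stability analysis of the negative Schwarzschild solution \cite{GHI,GD}.

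Section~\ref{defs} contains the definitions. In Section~\ref{qs} we reduce the constraints, for a class of data, to one scalar equation. We use this in Section~\ref{results} to prove the first two results, and we prove the third in Section~\ref{nearly}. The longer calculations are in Appendix~\ref{calc}.

\section{Definitions}\label{defs}

\subsection{Initial Data Sets}

\begin{defn}
An initial data set $(M,g,k)$ is \emph{vacuum} if
\[
R_g+(\tr k)^2-|k|^2=0,\qquad J:=\Div_g k-d\tr k=0 .
\]
\end{defn}
Vacuum data satisfy the dominant energy condition. We always take $M=(0,\infty)\times S^2$, with radial coordinate $r$. The unit round metric on $S^2$ is $\sigma$. Unless marked otherwise, $\nabla$, $\Delta$, $\Div$ and norms on $S^2$ refer to $\sigma$. We write $\avg f$ for the mean of $f$ over $S^2$, and a prime for $\partial_r$.

\begin{defn}
The \emph{static Schwarzschild slice of mass $m$} is
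\[
g=\Big(1-\frac{2m}r\Big)^{-1}dr^2+r^2\sigma,\qquad k=0,\qquad r>\max(0,2m).
\]
\end{defn}
Data that agree with this slice for large $r$ are asymptotically flat, with ADM mass $m$ and zero ADM momentum.

\subsection{The Hawking Mass}

For a surface $\Sigma$, let $H$ be the mean curvature and $P=\tr_\Sigma k$. The \emph{spacetime Hawking mass} of $\Sigma$ is
\[
m_{\rm H}=\sqrt{\frac{|\Sigma|}{16\pi}}\Big(1-\frac1{16\pi}\int_\Sigma (H^2-P^2)\Big).
\]
We call the data \emph{horizon free} if $H>|P|$ on every coordinate sphere. Such data contain no closed future or past outer trapped surface, even marginally. This follows by comparing with the coordinate sphere through the point of the surface where $r$ is largest.

\subsection{Mass and Capacity of a Singularity}

The following notions are from \cite{thesis,BJ}. They depend only on $g$.

\begin{defn}
The boundary $p=\{r=0\}$ is a \emph{negative point mass singularity} if the areas of surfaces converging to it in $C^1$ tend to zero. Given surfaces $\Sigma_i$ converging to $p$, with outward unit normal $\nu$, let $h_i$ be harmonic outside $\Sigma_i$, zero on $\Sigma_i$, and one at infinity. The \emph{mass} of $p$ is
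\begin{equation}\label{zasmass}
m(p)=\sup_{\{\Sigma_i\}}\ \limsup_{i\to\infty}\ -\frac14\Big(\frac1\pi\int_{\Sigma_i}\nu(h_i)^{4/3}\Big)^{3/2}\le0 .
\end{equation}
The \emph{capacity} of $p$ is the limit of the capacities $\int_{\Sigma_i}\nu(h_i)$.
\end{defn}
The mass is local to $p$, and the singularity of the static Schwarzschild slice of mass $m<0$ has $m(p)=m$ \cite{thesis,BJ}.

\section{Quasi-Spherical Initial Data}\label{qs}

\subsection{Formulation}

Let $z\in[-1,1]$ be the height function on $S^2$. A function on $S^2$ is \emph{symmetric} if it is an even function of $z$. A vector field is symmetric if it is the gradient of a symmetric function. Symmetric functions contain only spherical harmonics of even degree, so $\Delta+2$ is invertible on them. We put
\[
T[f]=2\,\mathring\nabla^2(\Delta+2)^{-1}f,
\]
where $\mathring\nabla^2$ is the trace-free Hessian. By Schauder theory, $T$ is bounded on H\"older spaces.

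\begin{lemma}\label{T}
For symmetric $f$ we have
\[
\Div T[f]=df,\qquad T[1]=0,\qquad \|T[f]\|_{L^2}\le\sqrt3\,\|f\|_{L^2},\qquad \|T[f]\|_{L^\infty}\le3\|f\|_{L^\infty}.
\]
\end{lemma}
\begin{proof}
The first identity follows from $\Div\mathring\nabla^2h=\frac12d(\Delta h+2h)$, and the second is clear. If $\Delta Y=-\Lambda Y$ with $\Lambda\ge6$, then Bochner's formula gives
\begin{equation}\label{TY}
\avg{|T[Y]|^2}=\frac{2\Lambda}{\Lambda-2}\avg{Y^2}.
\end{equation}
Different degrees give orthogonal tensors, so the $L^2$ bound follows.

By symmetry $T[f]=\tau(z)(e_1\otimes e_1-e_2\otimes e_2)$ with $\tau$ even, where $e_1$ and $e_2$ are unit vectors along the meridians and parallels. The equation $\Div T[f]=df$ reads $((1-z^2)\tau)_z=(1-z^2)f_z$. Thus for $z\ge0$,
\[
\tau(z)=f(z)-\frac1{1-z^2}\int_z^12tf(t)\,dt .
\]
The last term is an average of $f$. Hence $|\tau|\le2\|f\|_{L^\infty}$, and $|T[f]|=\sqrt2\,|\tau|$.
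\end{proof}

\begin{defn}
Let $\lambda(r)\ge0$ be a smooth function. Let $X$ and $\mu$ be a symmetric vector field and a symmetric function on $S^2$, depending smoothly on $r$. Assume that $X=0$ wherever $\lambda'\neq0$. Put
\[
a=1+\tfrac12\Div X,\qquad w=\lambda^2r^3+r-2\mu,\qquad u=a\sqrt{r/w},
\]
and assume that $a>0$ and $r>2\mu$. The \emph{quasi-spherical data} $(\lambda,X,\mu)$ are
\begin{align*}
g&=u^2dr^2+\sigma_{AB}(r\,dx^A-X^Adr)(r\,dx^B-X^Bdr),\\
k&=\lambda g+r\lambda'u^2dr^2+r^3\lambda'u^{-1}T[u].
\end{align*}
We call $\mu$ the \emph{mass aspect}.
\end{defn}

The coordinate spheres are round, with $H=2\sqrt{w/r^3}$ and $P=2\lambda$. Thus $H^2-P^2=4(r-2\mu)/r^3$. It follows that the data are horizon free, and that the coordinate spheres have Hawking mass $\avg\mu$.

Write $D=r\partial_r+X$, and let $\mathcal SX$ be the trace-free part of $\frac12\mathcal L_X\sigma$.

\begin{prop}\label{reduce}
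The data $(\lambda,X,\mu)$ are vacuum if and only if
\begin{equation}\label{E}
D\mu+\tfrac32(\Div X)\mu=\frac r2\Div X+\frac{ar}2\frac{\Delta u}u+\frac w{4a}|\mathcal SX|^2+\frac{r^5\lambda'^2}{4u^2}|T[u]|^2 .
\end{equation}
\end{prop}
The calculation is in Appendix~\ref{calc-qs}. Where $X=0$ we have $\nabla\log u=\nabla\mu/w$, and \eqref{E} becomes
\begin{equation}\label{E0}
\mu'=\Div\frac{\nabla\mu}{2w}+\frac{|\nabla\mu|^2}{2w^2}+S,\qquad S=\frac{r^4\lambda'^2}{4u^2}|T[u]|^2 .
\end{equation}

We will use two elementary facts. First, if $X=0$ then a constant $\mu=m$ is a solution for \emph{every} function $\lambda$. These are spherically symmetric slices of the Schwarzschild spacetime, and $\lambda=0$ gives the static slice. So wherever $X=0$ and $\mu$ is constant, we may change $\lambda$ at will. Second, the equation is invariant under the scaling $(r,\lambda,X,\mu)\mapsto(cr,\lambda/c,X,c\mu)$.

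\subsection{Existence of Solutions}

\begin{lemma}\label{exist}
Fix $\lambda$ and $X$, and a smooth, symmetric, negative initial value of $\mu$ at some radius. Then \eqref{E} has a unique smooth symmetric solution for slightly larger $r$. The solution continues as long as $\mu$ stays in a compact subset of $(-\infty,0)$. Where $\lambda'=0$, the comparison principle holds, and bounds on $\mu$ give interior bounds on all its derivatives.
\end{lemma}
\begin{proof}
In terms of $u$, equation \eqref{E} has the form
\[
Du=\frac{u^2}{2a}\Delta u+F(r,x,u)+\tfrac14r^4\lambda'^2\,u\,|T[u]|^2
\]
with $F$ smooth. The last term has order zero, so short time existence and uniqueness are standard, and the symmetry is preserved.

Suppose that $\mu$ stays in a compact subset of $(-\infty,0)$. On a compact interval of $r$ the equation is then uniformly parabolic, and the last two terms are bounded by Lemma~\ref{T}. The Krylov--Safonov estimate bounds $u$ in a H\"older norm, and Schauder estimates bound all its derivatives; see \cite{Lieberman} for both. Where $\lambda'=0$ the equation is a local scalar parabolic equation, so the comparison principle holds.
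\end{proof}

\subsection{Returning to the Schwarzschild Solution}

Equation \eqref{E} contains no $r$-derivative of $X$. We may therefore prescribe $\mu$ and solve for $X$ on each sphere. This works away from certain radii.

\begin{defn}
The \emph{resonant radii} of a mass $m\le0$ are
\[
r_\ell=\frac{6|m|}{(\ell-1)(\ell+2)},\qquad \ell=2,4,6,\dots
\]
\end{defn}
At any other $r>0$, the operator $\Delta+2-6m/r$ is invertible on symmetric functions of mean zero.

\begin{lemma}\label{solveX}
Fix constants $\lambda\ge0$ and $m\le0$, and an interval $I=[r_a,r_b]\subset(0,\infty)$ with no resonant radius of $m$. Let $\tilde\mu$ be a smooth symmetric function on $I\times S^2$ with mean zero on each sphere. If $\|\tilde\mu\|_{C^3}$ and $|m_a-m|$ are small, there is a smooth solution $(\lambda,X,\bar\mu(r)+\tilde\mu)$ of \eqref{E} on $I$ with $\bar\mu(r_a)=m_a$. It depends continuously on $(m_a,\tilde\mu)$, and
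\[
|\bar\mu-m_a|\le C\|\tilde\mu\|_{C^3}^2,\qquad \|X\|_{C^1(S^2)}\le C\|\tilde\mu\|_{C^3}.
\]
On any subinterval where $\tilde\mu=0$, we have $X=0$ and $\bar\mu$ is constant.
\end{lemma}
\begin{proof}
Put $X=\nabla\phi$, with $\phi$ symmetric of mean zero, and put $c=r\bar\mu'$. On a fixed sphere, regard \eqref{E} as an equation for $(c,\phi)\in\R\times C^{4,\alpha}$, with values in $C^\alpha$. The parameters are $r$, $\bar\mu$, $\tilde\mu\in C^{2,\alpha}$ and $\tilde\mu'\in C^\alpha$. When $\tilde\mu=\tilde\mu'=0$, the pair $(c,\phi)=0$ is a solution for every $\bar\mu$. The linearization of \eqref{E} there, in the variables $c,\phi,\tilde\mu,\tilde\mu'$, is
\begin{equation}\label{lin}
c-\frac r4\Big(\Delta+2-\frac{6\bar\mu}r\Big)\Delta\phi+r\tilde\mu'-\frac r{2w}\Delta\tilde\mu=0 .
\end{equation}
For $r\in I$ and $\bar\mu$ near $m$, this is an isomorphism in $(c,\phi)$. By the implicit function theorem there is a unique small solution $(c,\phi)$, depending smoothly on the parameters, and it vanishes when $\tilde\mu=\tilde\mu'=0$. Taking the mean of \eqref{lin} shows that $c$ vanishes to second order in $(\tilde\mu,\tilde\mu')$.

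Now solve the ordinary differential equation $r\bar\mu'=c(r,\bar\mu,\tilde\mu,\tilde\mu')$ with $\bar\mu(r_a)=m_a$. For small data the solution exists on $I$ and satisfies the stated bounds. The function $\phi$ is smooth by elliptic regularity, applied to the equation and to its $r$-derivatives.
\end{proof}

The same argument in higher H\"older spaces bounds the higher derivatives of $X$ and $\bar\mu$ by those of $\tilde\mu$.

\begin{cor}\label{glue}
Let $\lambda$, $m$ and $I$ be as above. Let $(\lambda,0,\mu)$ be a solution on $I$ with $\|\mu-m\|_{C^3}$ small. Then there is a solution on $I$ that agrees with it near $r_a$ and equals $(\lambda,0,m_b)$ near $r_b$, where $m_b$ is a constant and
\[
|m_b-\avg{\mu(r_a)}|\le C\|\mu-m\|_{C^3}^2 .
\]
The new solution has $\|X\|_{C^1(S^2)}\le C\|\mu-m\|_{C^3}$.
\end{cor}
\begin{proof}
Apply Lemma~\ref{solveX} with $m_a=\avg{\mu(r_a)}$ and $\tilde\mu=\beta(r)(\mu-\avg\mu)$, where $\beta=1$ near $r_a$ and $\beta=0$ near $r_b$. Near $r_a$ we recover the given solution, by uniqueness in the implicit function theorem and for the differential equation.
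\end{proof}

It is now easy to increase the mass.

\begin{lemma}\label{raise}
Let $m_1\le m_2$ be real numbers. For all large $\rho$ there are horizon free vacuum data equal to the static Schwarzschild slice of mass $m_1$ for $r\le\rho$, and to that of mass $m_2$ for $r\ge2\rho$.
\end{lemma}
\begin{proof}
Use Lemma~\ref{solveX} with $\lambda=m=0$ and $I=[1,2]$. Take $\tilde\mu=t\beta(r)(3z^2-1)$, where $\beta\ne0$ is compactly supported in $(1,2)$. The final mass $m_b(m_a,t)$ is continuous, and $m_b(m_a,0)=m_a$.

Fix a small $t_0>0$. The solution with $m_a=0$ and $t=t_0$ extends to a complete scalar flat metric on $\R^3$ of ADM mass $m_b(0,t_0)$. It contains a sphere of constant Gauss curvature and nonconstant mean curvature, so it is not Euclidean, by Liebmann's theorem. The positive mass theorem \cite{SY1} gives $m_b(0,t_0)>0$.

By continuity there is $c>0$ such that $m_b(m_a,t_0)\ge c$ whenever $|m_a|\le c$. For such $m_a$, every value in $[m_a,c]$ is attained by $m_b(m_a,t)$ for some $t\in[0,t_0]$. Now take $\rho\ge\max(|m_1|,|m_2|)/c$ and rescale by $\rho$.
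\end{proof}

\section{Negative Point Mass Singularity Results}\label{results}

We now show how to \emph{decrease} the mass, in an arbitrarily small neighborhood of the singularity. Fix a radius $R>0$, which may be as small as we like. Also fix a smooth nondecreasing function $\chi:\R\to[0,1]$ with $\chi=0$ on $(-\infty,0]$, $\chi>0$ on $(0,\infty)$, and $\chi=1$ on $[1,\infty)$.

\subsection{Concentrating the Mass Aspect}

\begin{lemma}\label{conc}
Let $\mu_*<0$ be a smooth symmetric function, let $\delta\in(0,\frac12)$, and put
\[
m_0=-\avg{|\mu_*|^{2/3}}^{3/2}.
\]
For every sufficiently large constant $\lambda$, there is a solution $(\lambda,X,\mu)$ of \eqref{E} on $(0,R]$ such that
\begin{enumerate}
\item $X=0$ and $\mu=m_0$ near $r=0$;
\item $X=0$ near $r=R$, and $|\mu(R)-\mu_*|\le\delta|\mu_*|$;
\item $-2\max|\mu_*|\le\mu<0$, $|X|\le1$ and $|\Div X|\le1$ everywhere.
\end{enumerate}
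\end{lemma}
\begin{proof}
For $\tau\in[0,1]$ let $\varrho_\tau=(1-\tau)|m_0|^{2/3}+\tau|\mu_*|^{2/3}$. The function $\varrho_1-\varrho_0$ has mean zero, so it equals $\Delta\phi$ for a symmetric $\phi$. The symmetric vector field $Y_\tau=-\nabla\phi/\varrho_\tau$ satisfies
\[
\partial_\tau\varrho_\tau+\Div(\varrho_\tau Y_\tau)=0 .
\]
Let $L$ be large. Put $r_1=\lambda^{-2/3}$ and $r_0=e^{-L}r_1$, and assume that $r_1<\min(1,R)$. Define
\[
\tau(r)=\chi\Big(\frac1L\log\frac r{r_0}\Big),\qquad X=r\tau'(r)\,Y_{\tau(r)},\qquad \mu^0=-\varrho_{\tau(r)}^{3/2}.
\]
Then $X$ is supported in $[r_0,r_1]$, and $X$ and its derivatives along $S^2$ are $O(1/L)$. We have $\mu^0=m_0$ for $r\le r_0$ and $\mu^0=\mu_*$ for $r\ge r_1$. Furthermore,
\begin{equation}\label{transport}
D\mu^0+\tfrac32(\Div X)\mu^0=0 .
\end{equation}

We use $\mu^\pm=(1\mp e(r))\mu^0$ as barriers, where $0\le e\le\frac12$ and $e'\ge0$. The constants below depend on $\mu_*$ but not on $L$, $\lambda$ or $e$. By \eqref{transport}, the left side of \eqref{E} at $\mu^\pm$ is $\pm re'|\mu^0|$, and $|\mu^0|\ge c>0$.

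Next consider the right side of \eqref{E} at $\mu^\pm$. Its last term vanishes. On $[r_0,r_1]$ we have $\lambda^2r^3\le1$, so $c\le w\le C$ and $|\Delta u/u|\le C$. The right side is therefore $O(r+L^{-2})$ there. On $[r_1,R]$ we have $X=0$ and $w\ge c(1+\lambda^2r^3)$, and the right side is $O(r/w)$. Thus $\mu^+$ is a supersolution and $\mu^-$ is a subsolution as soon as
\[
e'\ge C\Big(\frac1{1+\lambda^2r^3}+\frac{\mathbf 1_{[r_0,r_1]}}{L^2r}\Big).
\]
The integral of the right side over $[r_0,R]$ is at most $C(\lambda^{-2/3}+L^{-1})$. So for $L$ and $\lambda$ large we can choose a smooth such $e$ with $e(r_0)=0$ and $e\le\delta$.

Solve \eqref{E} starting from the constant solution $m_0$ on $(0,r_0]$. By Lemma~\ref{exist}, the solution satisfies $\mu^-\le\mu\le\mu^+$ and continues to $r=R$. The three conclusions follow.
\end{proof}

\subsection{Averaging the Mass Aspect}

The next step is to bring $\lambda$ down to a fixed value. If the mass aspect oscillates rapidly, it is averaged while $\lambda$ is still very large. The equation is then almost linear, so the ordinary mean is preserved in the limit.

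\begin{lemma}\label{average}
Let $0<2b\le1\le B$. There is a constant $\lambda_*>0$, depending only on $R$, $b$ and $B$, with the following property. Let $\mu_j$ be smooth symmetric functions with $-B\le\mu_j\le-2b$ that converge weakly in $L^2(S^2)$ to $-1$. Let $\lambda_j\ge\lambda_*$ tend to infinity. Define $\lambda(r)$ by
\[
\frac1\lambda=\frac{1-\chi_R}{\lambda_j}+\frac{\chi_R}{\lambda_*},\qquad \chi_R(r)=\chi\Big(\frac rR-1\Big).
\]
Then the solution of \eqref{E0} with initial value $\mu_j$ at $r=R$ exists on $[R,4R]$ and satisfies $-B\le\mu\le-b$. As $j\to\infty$ it converges to $-1$ in $C^\infty([3R,4R]\times S^2)$.
\end{lemma}
\begin{proof}
The constants below depend only on $R$, $b$ and $B$. Put $w_0=\lambda^2r^3$, and note that $\lambda\ge\lambda_*$. We require $\lambda_*\geq1$ and $\lambda_*^2R^3\ge4R+2B$. Then, as long as $-B\le\mu<0$,
\[
2B\le w_0\le w\le2w_0,\qquad |\mu+1|\le B .
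\]

\emph{Step 1: existence.} Let $u_*(r)$ be the value of $u$ that corresponds to $\mu=-1$. Then $T[u]=T[u-u_*]$. We also have $|u-u_*|\le r^{1/2}w_0^{-3/2}|\mu+1|$ and $u^{-2}\le2w_0/r$. Since
\[
\frac{r^4\lambda'^2}{w_0^2}=\frac{((1/\lambda)')^2}{r^2}\le\frac C{\lambda_*^2},
\]
Lemma~\ref{T} gives
\begin{equation}\label{Sbound}
\|S\|_{L^\infty}\le C\lambda_*^{-2}\|\mu+1\|_{L^\infty}^2,\qquad \|S\|_{L^1}\le C\lambda_*^{-2}\|\mu+1\|_{L^2}^2 .
\end{equation}
Because $S\ge0$, the maximum principle shows that $\min\mu$ does not decrease. It also shows that $\max\mu$ increases by at most $3RC\lambda_*^{-2}B^2$. Fix $\lambda_*$ so large that this is less than $b$. Then $-B\le\mu\le-b$, and the solution exists on $[R,4R]$ by Lemma~\ref{exist}.

\emph{Step 2: an energy estimate.} From now on $\|\cdot\|$ is the norm of $L^2(S^2)$. Multiply \eqref{E0} by $2(\mu+1)$ and integrate. Using $|\mu+1|\le w/2$ and \eqref{Sbound}, we get
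\begin{equation}\label{energy}
\frac d{dr}\|\mu+1\|^2+\int_{S^2}\frac{|\nabla\mu|^2}{2w}\le C\|\mu+1\|^2 .
\end{equation}
In particular
\begin{equation}\label{dissip}
\int_R^{4R}\frac{\|\nabla\mu\|^2}{w_0}\,dr\le C .
\end{equation}

\emph{Step 3: comparison with the heat equation.} Let $\eta$ solve $\eta'=\Delta\eta/(2w_0)$ with $\eta(R)=\mu_j$, and put $f=\mu-\eta$. Then $|f|\le B$, $f(R)=0$, and
\[
f'=\frac{\Delta f}{2w_0}+\Div\Big[\Big(\frac1{2w}-\frac1{2w_0}\Big)\nabla\mu\Big]+\frac{|\nabla\mu|^2}{2w^2}+S .
\]
Multiply by $2f$ and integrate. Since $|w^{-1}-w_0^{-1}|\le Cw_0^{-2}$, the second term on the right is controlled by the first and by $Cw_0^{-2}\|\nabla\mu\|^2$. Thus
\[
\frac d{dr}\|f\|^2\le\frac{C}{w_0^2}\|\nabla\mu\|^2+C .
\]
Fix $r_*\in(R,2R)$. On $[R,r_*]$ we have $w_0^{-1}\le C(\lambda_j^{-1}+\chi_R(r_*))^2$. So \eqref{dissip} gives
\[
\limsup_{j\to\infty}\|f(r_*)\|^2\le C\big(\chi_R(r_*)^2+r_*-R\big).
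\]
On the other hand $\eta(r_*)=e^{s_j\Delta}\mu_j$, where
\[
s_j=\int_R^{r_*}\frac{dr}{2w_0}\ge s_*:=\int_R^{r_*}\frac{\chi_R^2}{2\lambda_*^2r^3}\,dr>0 .
\]
The operator $e^{s_*\Delta}$ is compact on $L^2$, and $\mu_j+1$ converges weakly to zero. Hence $\|\eta(r_*)+1\|\to0$.

\emph{Step 4: conclusion.} Apply Gronwall's inequality to \eqref{energy}, starting at $r_*$. This gives
\[
\limsup_{j\to\infty}\ \sup_{2R\le r\le4R}\|\mu+1\|^2\le C\big(\chi_R(r_*)^2+r_*-R\big).
\]
Letting $r_*\to R$ shows that the left side is zero. On $[2R,4R]$ we have $\lambda=\lambda_*$, so the equation does not depend on $j$. By Lemma~\ref{exist}, all derivatives of $\mu$ are bounded on $[3R,4R]$ uniformly in $j$. The convergence is therefore smooth there.
\end{proof}

\subsection{Failure of the Mass Inequality}

\begin{prop}\label{amplify}
Let $m<0$, $\rho>0$ and $\epsilon\in(0,1)$. There are vacuum quasi-spherical data on $(0,\infty)\times S^2$ that are equal to
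\begin{enumerate}
\item the static Schwarzschild slice of mass $m$ for $r\ge\rho$;
\item the static Schwarzschild slice of some mass $m_0\in(\epsilon m,0)$ near $r=0$.
\end{enumerate}
They satisfy $|X|\le1$, $|\Div X|\le1$ and $C_\epsilon m\le\mu<0$, where $C_\epsilon$ depends only on $\epsilon$.
\end{prop}
\begin{proof}
Choose $R$ with $10|m|R\le\rho$. Choose a smooth, even, positive function $q$ on $\R$ of period $2$ such that
\[
\int_0^1q=1,\qquad \vartheta:=\Big(\int_0^1q^{2/3}\Big)^{3/2}<\frac\epsilon2 .
\]
This holds if most of the integral of $q$ is concentrated on a short interval. The area measure of $S^2$ is uniform in $z$. So for every integer $j\ge1$, the symmetric function $\mu_{*,j}=-q(jz)$ satisfies $\avg{|\mu_{*,j}|^{2/3}}^{3/2}=\vartheta$. Moreover $\mu_{*,j}$ converges weakly to $-1$.

Let $\lambda_*$ be given by Lemma~\ref{average} with $B=2\max q$ and $b=\frac14\min q$. For $j\ge3$, apply Lemma~\ref{conc} to $\mu_{*,j}$ with $\delta=1/j$ and a constant $\lambda_j\ge\max(j,\lambda_*)$. This gives a solution on $(0,R]$ with $\mu=-\vartheta$ near $r=0$. Its values $\mu_j$ at $r=R$ satisfy the hypotheses of Lemma~\ref{average}, and we continue the solution to $r=4R$ as in that lemma. The function $\lambda$ is smooth across $r=R$, so the solution is too.

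Choose an interval $I\subset[3R,4R]$ with no resonant radius of the mass $-1$. For large $j$, Corollary~\ref{glue} modifies the solution in $I$ so that it continues as $(\lambda_*,0,m_j)$, with constants $m_j\to-1$. Finally we change $\lambda$ in the two regions where $\mu$ is constant, so that $\lambda=0$ near $r=0$ and for $r\ge5R$.

The result is the static Schwarzschild slice of mass $-\vartheta$ near $r=0$, and that of mass $m_j$ for $r\ge5R$. Fix a large $j$ and rescale by $m/m_j\le2|m|$. The stated bounds follow from those in Lemmas~\ref{conc} and~\ref{average} and Corollary~\ref{glue}.
\end{proof}

\begin{thm}\label{main}
For every $m_0<0$ and every $m\in\R$ there are smooth, horizon free vacuum initial data on $(0,\infty)\times S^2$ that are equal to the static Schwarzschild slice of mass $m_0$ near $r=0$, and to the static Schwarzschild slice of mass $m$ near infinity.
\end{thm}
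\begin{proof}
Choose $\epsilon\in(0,1)$ with $m_0/\epsilon<m$. Apply Proposition~\ref{amplify} with this $\epsilon$, and rescale so that the inner mass is exactly $m_0$. The outer mass is then less than $m_0/\epsilon$. Raise it to $m$ at a large radius by Lemma~\ref{raise}.
\end{proof}

For fixed $m_0$, all these data have the same germ at the singularity, namely that of the model example. This rules out every local definition of mass at once.

\begin{cor}
Suppose that a real number is assigned to each negative point mass singularity, depending only on the data $(g,k)$ near it. Then this number is not in general a lower bound for the ADM mass. This remains so for horizon free vacuum data with a single Schwarzschild singularity and zero ADM momentum.
\end{cor}

\subsection{Singularities of Mass Zero}

The radius $\rho$ in Proposition~\ref{amplify} is arbitrary, so the construction can be nested inside itself.

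\begin{thm}\label{zero}
For every $m\in\R$ there are smooth, horizon free vacuum initial data on $(0,\infty)\times S^2$ with the following properties.
\begin{enumerate}
\item They are equal to the static Schwarzschild slice of mass $m$ near infinity. If $m\le0$, this can be arranged on $r\ge\rho$ for any given $\rho>0$.
\item The metric completion adds a single point $p$ at $r=0$, which is a negative point mass singularity.
\item The mass of $p$ and the capacity of $p$ are zero.
\item The spacetime Hawking masses of the coordinate spheres tend to zero as $r\to0$.
\end{enumerate}
\end{thm}
\begin{proof}
Suppose first that $m<0$. Start with the static Schwarzschild slice of mass $m_1=m$. Assume inductively that the data are the static Schwarzschild slice of mass $m_i<0$ near $r=0$. Choose $r_i<\min(\rho,|m_i|)$ so small that this holds on $(0,4r_i]$. Replace the part $r\le r_i$ using Proposition~\ref{amplify}, with mass $m_i$, radius $r_i$ and $\epsilon=\frac12$. The new inner mass satisfies $|m_{i+1}|<\frac12|m_i|$.

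Since $r_i\to0$, each point is affected only finitely many times. We obtain smooth vacuum quasi-spherical data on $(0,\infty)\times S^2$, and (1) holds. For $r\le r_i$ we have $C_{1/2}m_i\le\mu<0$, which proves (4).

Since $\mu<0$ we have $w\ge r$, so $u\le a\le2$. Together with $|X|\le1$ this gives
\[
g\le6(dr^2+r^2\sigma).
\]
Hence the diameter of $\{r\le s\}$ tends to zero with $s$, and so do the areas of surfaces converging in $C^1$ to $\{r=0\}$. This proves (2).

For (3), take $\Sigma_i=\{r=r_i\}$. On $[r_i,4r_i]$ the data are the static Schwarzschild slice of mass $m_i$, and $u^2\ge r_i/(3|m_i|)$. Let $\tilde h$ be the radial harmonic function there with boundary values $0$ at $r_i$ and $1$ at $4r_i$. By the maximum principle $0\le h_i\le\tilde h$. So on $\Sigma_i$,
\[
0\le\nu(h_i)\le\nu(\tilde h)=\Big(r_i^2\int_{r_i}^{4r_i}\frac{u\,dr}{r^2}\Big)^{-1}\le\frac4{3r_i}\sqrt{\frac{3|m_i|}{r_i}} .
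\]
It follows that
\[
\frac14\Big(\frac1\pi\int_{\Sigma_i}\nu(h_i)^{4/3}\Big)^{3/2}\le\frac{32}3|m_i|,\qquad \int_{\Sigma_i}\nu(h_i)\le C\sqrt{|m_i|r_i}.
\]
Both bounds tend to zero. By \eqref{zasmass}, $m(p)=0$, and the capacity is zero as well.

If $m\ge0$, take the data just constructed for the mass $-1$, and raise the mass to $m$ by Lemma~\ref{raise}. If $m=0$, rescale so that the result is Euclidean for $r\ge\rho$.
\end{proof}

For $m<0$, this shows that the positive mass theorem for singularities of mass zero, which follows from \eqref{riem} when $k=0$, is false in spacetime. For $m=0$, it shows that an arbitrarily small ball in Euclidean space can be replaced by curved vacuum data with one such singular point, leaving no trace outside the ball.

\section{Nearly Static Singularities}\label{nearly}

The data of Section~\ref{results} have very large $k$ and oscillate rapidly. Neither feature is needed to violate \eqref{riem}. The resonant radii, which we have so far avoided, carry small waves of negative energy.

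\begin{thm}\label{small}
Let $m<0$, and let $U\subset(0,\infty)$ be a bounded open interval containing a resonant radius of $m$, for example $\frac32|m|$. There are $c>0$ and smooth, horizon free vacuum data $(g_\epsilon,k_\epsilon)$, for small $\epsilon$, with the following properties.
\begin{enumerate}
\item To the left of $U$ they are the static Schwarzschild slice of mass $m$.
\item To the right of $U$ they are the static Schwarzschild slice of mass $m-c\epsilon^2+O(\epsilon^4)$.
\item As $\epsilon\to0$ they converge smoothly on compact sets to the static Schwarzschild slice of mass $m$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $r_\ell\in U$ be the resonant radius, and put $\Lambda=\ell(\ell+1)$. Let $Y$ be the symmetric spherical harmonic of degree $\ell$ with $\avg{Y^2}=1$. Write $N=\sqrt{1-2m/r}$ and $H_0=2N/r$. Choose $r_a<r_\ell<r_b$ in $U$, with $r_b$ not resonant. Let $b(r)$ and $\psi(r)$ be smooth functions compactly supported in $(r_a,r_b)$, to be fixed below.

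\emph{Solving the constraints.} We take $g=u^2dr^2+r^2\sigma$, with $u=\sqrt{r/w}$, $w=r-2\mu$ and $\mu$ symmetric. We decompose $k$ into its parts $\kappa,\zeta,P,\hat k$ as in Appendix~\ref{calc-gen}, and we prescribe
\[
P=\epsilon H_0\,b\,Y,\qquad \zeta=\epsilon(\psi+b)\,dY .
\]
Given $\mu$, the constraint $J(\nu)=0$ determines $\kappa$ by \eqref{A3}. By \eqref{A4}, the remaining momentum constraint then takes the form $\Div_\gamma(u\hat k)=df$ for a symmetric function $f$. We solve it by $u\hat k=r^2T[f]$.

Thus $k$ is $\epsilon$ times a smooth nonlocal expression of order one in $\mu$, and it vanishes where $b$ and $\psi$ do. Write $|k|^2-(\tr k)^2=\epsilon^2Q[\mu]$. By Appendix~\ref{calc-qs}, the Hamiltonian constraint is
\begin{equation}\label{Esmall}
\mu'=\Div\frac{\nabla\mu}{2w}+\frac{|\nabla\mu|^2}{2w^2}+\frac{\epsilon^2r^2}4Q[\mu].
\end{equation}
For $\epsilon=0$ the constant $m$ is a solution, and the linearization there is a linear heat equation. The implicit function theorem in parabolic H\"older spaces gives, for small $\epsilon$, a solution with $\mu(r_a)=m$ on an interval reaching slightly beyond $r_b$. By Schauder estimates it is smooth, and $\mu=m+O(\epsilon^2)$ in every $C^k$ norm. Taking the mean of \eqref{Esmall},
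\[
\avg{\mu(r_b)}=m+\frac{\epsilon^2}4\int r^2\avg{Q[m]}\,dr+O(\epsilon^4).
\]
Beyond $r_b$ we have $k=0$. We apply Corollary~\ref{glue} with $\lambda=0$ on a short interval in $U$ that starts at $r_b$. This returns the data to a static Schwarzschild slice, and changes the mass by $O(\epsilon^4)$. For small $\epsilon$ the data are horizon free.

\emph{The sign of the change in mass.} In Appendix~\ref{calc-second} we find that
\begin{equation}\label{second}
\int r^2\avg{Q[m]}\,dr=2\Lambda\int\Big(\frac{r^2\omega^2}{\Lambda-2}+\psi^2+\psi b\Big)dr,
\end{equation}
where
\begin{equation}\label{omega}
\omega=-N\psi'+\Big(\frac\Lambda{r^2H_0}-H_0\Big)\psi+\frac{\Lambda-2+6m/r}{2rN}\,b .
\end{equation}
The coefficient of $b$ in \eqref{omega} vanishes at $r_\ell$. Fix $\psi$ equal to $1$ near $r_\ell$. Let $\beta$ be a bump function with integral one, and put
\[
b(r)=-t\,\delta^{-2}\beta\Big(\frac{r-r_\ell}\delta\Big),\qquad t,\delta>0 .
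\]
For small $\delta$ we have $\int\psi b\,dr=-t/\delta$. The last term of \eqref{omega} is $O(t/\delta)$ on an interval of length $O(\delta)$. So the integral on the right of \eqref{second} is at most
\[
C+\frac{Ct^2}\delta-\frac t\delta,
\]
with $C$ independent of $t$ and $\delta$. This is negative if we choose first $t$ and then $\delta$ small.
\end{proof}

When $k=0$ and the scalar curvature is nonnegative, a negative Hawking mass of an enclosing sphere bounds the ADM mass from below \cite{HI,thesis}. This also fails in spacetime, even for a round sphere near which the data are time symmetric.

\begin{cor}\label{hawking}
Let $\rho$ and $H$ be positive constants with $\rho^2H^2/4>7/3$. There is an asymptotically flat, horizon free vacuum data set whose boundary is a round sphere of radius $\rho$ and constant mean curvature $H$, with $k=0$ near the boundary and near infinity, and whose ADM mass is less than the Hawking mass of the boundary.
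\end{cor}
\begin{proof}
The sphere is $\{r=\rho\}$ in the static Schwarzschild slice with $1-2m/\rho=\rho^2H^2/4$, and its Hawking mass is $m$. The hypothesis says that $m<0$ and $\rho<\frac32|m|$. Apply Theorem~\ref{small} with $U$ to the right of $\rho$, and keep the part $r\ge\rho$.
\end{proof}

\section{Open Questions}

On a maximal slice the dominant energy condition makes the scalar curvature nonnegative, so \eqref{riem} holds. Our examples show that some global hypothesis of this kind is necessary. It would be good to know the weakest one, and whether some norm of $\tr k$ controls the failure of \eqref{riem}.

The singularity in Theorem~\ref{zero} is not conical, since $|\mu|/r$ is unbounded near it. For $k=0$, the positive mass theorem allows uniformly Euclidean and conical point singularities \cite{LM,DSW}. We do not know whether this persists when $|k|=O(1/r)$.

Corollary~\ref{hawking} gives counterexamples when $\frac1{16\pi}\int H^2>\frac73$. It is natural to ask whether $\frac73$ is sharp. That is, does the Hawking mass of a round, time symmetric sphere of constant mean curvature bound the ADM mass below this value, for horizon free extensions with zero momentum?

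Finally, our results concern initial data. The evolution near a timelike singularity requires a boundary condition \cite{GHI,GD}. The waves of Theorem~\ref{small} are supported away from the singularity, so their negative energy does not depend on that condition. Their nonlinear evolution remains to be studied.

\appendix
\section{Miscellaneous Calculations}\label{calc}

\subsection{The Constraints along a Foliation}\label{calc-gen}

Let $g=u^2dr^2+\gamma_r$. The leaves have unit normal $\nu=u^{-1}\partial_r$, Gauss curvature $K$, mean curvature $H$, and trace-free second fundamental form $\hat A$. Put $\kappa=k(\nu,\nu)$, let $\zeta$ be the tangential part of $k(\nu,\cdot)$, and write the tangential part of $k$ as $\frac12P\gamma+\hat k$ with $\hat k$ trace-free. In this subsection, norms and $d$ refer to the leaf $(S^2,\gamma)$. The Gauss equation and the first variation of $H$ give \eqref{A1}, and decomposing $k$ gives the rest:
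\begin{align}
R_g&=2K-2\frac{\Delta_\gamma u}u-2\nu(H)-\tfrac32H^2-|\hat A|^2,\label{A1}\\
(\tr k)^2-|k|^2&=2\kappa P+\tfrac12P^2-|\hat k|^2-2|\zeta|^2,\label{A2}\\
J(\nu)&=-\nu(P)+(\kappa-\tfrac12P)H-\langle\hat A,\hat k\rangle+u^{-2}\Div_\gamma(u^2\zeta),\label{A3}\\
uJ|_{TS^2}&=\zeta'+uH\zeta+\Div_\gamma(u\hat k)-d(u\kappa)+\tfrac12(P\,du-u\,dP).\label{A4}
\end{align}
These formulas also apply when there is a shift, with $r$-derivatives taken along the normal trajectories.

\subsection{Proof of Proposition~\ref{reduce}}\label{calc-qs}

For quasi-spherical data we have $\gamma=r^2\sigma$ and $\nu=D/(ru)$. Thus
\[
H=\frac{2a}{ru},\qquad |\hat A|^2_\gamma=\frac{w|\mathcal SX|^2}{a^2r^3},\qquad 2\nu(H)=\frac{D(H^2)}{2a}.
\]
The parts of $k$ are $P=2\lambda$, $\kappa=\lambda+r\lambda'$, $\zeta=0$ and $u\hat k=r^3\lambda'T[u]$.

Wherever $\lambda'\ne0$ we have $a=1$ and $\hat A=0$. So \eqref{A3} gives
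\[
J(\nu)=-\frac{2\lambda'}u+\frac{2a\lambda'}u=0,
\]
and \eqref{A4} gives
\[
uJ|_{TS^2}=r\lambda'(\Div T[u]-du)=0 .
\]

For the Hamiltonian constraint, write $H^2=4\lambda^2+W$ with $W=4(r^{-2}-2\mu r^{-3})$. The term $4\lambda^2$ contributes $-4r\lambda\lambda'-6\lambda^2$ to \eqref{A1}. This cancels $2\kappa P+\frac12P^2$ in \eqref{A2}. Therefore
\[
R_g+(\tr k)^2-|k|^2=\frac2{r^2}\Big(1-\frac{\Delta u}u\Big)-\frac{DW}{2a}-\frac32W-|\hat A|_\gamma^2-|\hat k|_\gamma^2 .
\]
Now $DW=-8r^{-3}(r-3\mu+D\mu)$ and $|\hat k|_\gamma^2=r^2\lambda'^2u^{-2}|T[u]|^2$. So the right side equals
\[
\frac4{ar^3}\Big[D\mu+(a-1)(3\mu-r)-\frac{ar}2\frac{\Delta u}u-\frac{w|\mathcal SX|^2}{4a}-\frac{r^5\lambda'^2}{4u^2}|T[u]|^2\Big].
\]
Since $a-1=\frac12\Div X$, this vanishes exactly when \eqref{E} holds.

For $\lambda=0$ and $X=0$, the same calculation gives
\[
R_g=\frac4{r^2}\Big(\mu'-\Div\frac{\nabla\mu}{2w}-\frac{|\nabla\mu|^2}{2w^2}\Big),
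\]
which is the formula used in \eqref{Esmall}.

\subsection{The Second Variation of the Mass}\label{calc-second}

Take $\mu=m$, so that $u=1/N$ and $H=H_0$, and set $\epsilon=1$. By \eqref{A3}, $\kappa=\kappa_1Y$ with
\[
H_0\kappa_1=N(H_0b)'+\tfrac12H_0^2b+\frac\Lambda{r^2}(\psi+b).
\]
By \eqref{A4}, $\hat k=r^2\omega\,T[Y]$ with
\[
\omega=\kappa_1+\tfrac12H_0b-N(\psi+b)'-H_0(\psi+b).
\]
When we substitute for $\kappa_1$, the terms in $b'$ cancel. The coefficient of $b$ is $(NH_0'+\Lambda r^{-2})/H_0$. Since $NH_0'=(1-3N^2)/r^2$, this gives \eqref{omega}.

By \eqref{A2} and \eqref{TY},
\begin{align*}
r^2\avg{Q[m]}&=\frac{2\Lambda}{\Lambda-2}r^2\omega^2+2\Lambda(\psi+b)^2-2r^2bH_0\kappa_1-\tfrac12r^2H_0^2b^2\\
&=\frac{2\Lambda}{\Lambda-2}r^2\omega^2+2\Lambda\psi(\psi+b)-\tfrac12\big(r^3H_0^2b^2\big)',
\end{align*}
where we used $N=rH_0/2$ in the last line. Integrating in $r$ gives \eqref{second}.

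\end{document}
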